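\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cal}{\mathfrak{C}}
\newcommand{\Oi}{{\Omega_{\mathrm i}}}
\newcommand{\Oe}{{\Omega_{\mathrm e}}}

\title{The Calder\'on operator of a closed electromagnetic waveguide\\
by Fourier transform and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

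\begin{document}
\maketitle

\begin{abstract}
\noindent
We study time-harmonic electromagnetic fields in a closed semi-infinite waveguide with a
Lipschitz cross section and $L^\infty$ materials. Halla recently proved that the Calder\'on
operator of such a waveguide exists, is bounded on the energy trace space, and leads to
Fredholm interior problems. We give a short proof of these results. First, we solve the
exterior problem by a Fourier transform along the axis and a reflection at the interface,
which also gives uniqueness. Second, we read off the coercivity properties of the Calder\'on
operator and of the interior problem from one algebraic identity. No operator square root,
semigroup or information on evanescent modes is needed.
\end{abstract}

\section{Introduction}

A scattering problem in a waveguide is usually reduced to a bounded domain by cutting off the
straight end. The part that was removed is represented by its Calder\'on operator, which maps
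the tangential electric field on the cut to the rotated tangential magnetic field, up to the
factor $i\omega$. To justify the reduction one has to construct this operator and to show that
the truncated problem obeys the Fredholm alternative.

\subsection{Homogeneous waveguides}

For constant materials the modes come from the Dirichlet and Neumann Laplacians of the cross
section, and the Calder\'on operator is an explicit series \cite[Ch.~4]{Cessenat}. The
Fredholm property of the truncated problem is due to Kim \cite{Kim}.

\subsection{Heterogeneous waveguides}

If the materials vary over the cross section, then the modal problem is not selfadjoint and no
such series is available in general. Plamenevskii and Poretskii \cite{PP} treat regular
materials by an elliptic extension of the Maxwell system. Nursultanov and Ros\'en \cite{NR}
describe the evolution along a non-smooth waveguide in $L^2$, using a functional calculus built
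on quadratic estimates. Kirsch and Schweizer \cite{KS} solve the radiation problem for
periodic $L^\infty$ materials by the Floquet--Bloch transform, and Lamacz-Keymling, Schubert
and Schweizer \cite{LSS} prove a Fredholm alternative for periodic half-waveguides.
Bonnet-Ben Dhia, Chesnel, Fliss, Lun\'eville and Parigaux \cite{BCFLP} announce transparent
conditions with overlap, justified by Kondratiev theory.

The results which we reprove are those of Halla \cite{Halla}. There the modal problem is made
linear in the squared wavenumber by a Schur complement. The square root of the resulting
non-selfadjoint operator generates a semigroup, which solves the exterior problem. The
Calderón operator is then analyzed by comparing contour integrals and fractional powers.

\subsection{Trace spaces}

Tangential traces on Lipschitz boundaries are described in \cite{Tartar,BCS}, and traces on a
part of the boundary in \cite{BC} and \cite[App.~A]{Halla}. Since our interface is flat, the
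facts we need have short direct proofs, which we include.

\subsection{Results and structure of the article}

Theorem~\ref{thm:ext} and Corollary~\ref{cor:cal} give the existence and boundedness of the
Calder\'on operator, Theorem~\ref{thm:dec} its decomposition, and Theorem~\ref{thm:int} the
Fredholm property of the interior problem. They correspond to Theorem~4.10, Corollary~4.11,
Theorem~4.12 and Theorem~5.1 of \cite{Halla}, and hold under the hypotheses made there.
In addition we prove that the exterior solution is unique and that the principal part of the
Calder\'on operator is coercive rather than merely positive. Remark~\ref{rem:target} corrects
the description of the target space. We do not revisit the complementary results of
\cite{Halla} on wavenumbers and modes, and we use no result of that article.

Two observations make the proof short. First, the straight waveguide is symmetric under
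$z\mapsto-z$. Hence the exterior problem reduces to a source problem in the infinite cylinder,
and for that problem only \emph{real} wavenumbers matter. Second, the identity of
Lemma~\ref{lem:sign}, applied with different projections, gives all the coercivity estimates:
for the modal problem, for the Calder\'on operator and for the interior problem.

The tools are classical. Solving a problem in a cylinder by the Fourier transform and splitting
off the poles as truncated modes goes back to \cite{AN,Kondratiev}; see also \cite{NP}, and
\cite{KS} for periodic Maxwell problems. The reflection is the method of images. Changing the
sign of the gradient part is the usual $T$-coercivity argument \cite{Buffa}. The particular
splittings in Lemmas~\ref{lem:splitG} and~\ref{lem:splitO} are those of \cite{Halla}; we obtain
the first one by a different argument.

Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:modal} treats the modal
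problem. Sections~\ref{sec:cal} and~\ref{sec:int} contain the main results.
Appendix~\ref{app:trace} deals with traces, and Appendix~\ref{app:quoted} states the standard
results that we quote.

\section{Setting}\label{sec:setting}

Scalar products and dual pairings are antilinear in the second argument. We write $X^*$ for the
antidual of $X$ and $(\cdot,\cdot)_O$ for the scalar product of $L^2(O)$.

\subsection{Geometry}

The cross section $\Gamma\subset\R^2$ is a bounded Lipschitz domain of arbitrary topology.
Points of $\R^3$ are written $(\hat x,z)$. Let $\Gamma_T:=\Gamma\times\{0\}$ and
$\Oe:=\Gamma\times(0,\infty)$. The interior domain $\Oi\subset\R^3$ is bounded and Lipschitz,
it satisfies $\overline\Oi\cap\overline\Oe=\overline{\Gamma_T}$, and
$\Omega:=\Oi\cup\Gamma_T\cup\Oe$ is Lipschitz. We also use
\[
Z:=\Gamma\times\R,\qquad D:=\Gamma\times(0,1),
\]
and a fixed $\chi\in C^\infty(\R;[0,1])$ with $\chi(z)=0$ for $z\le1/3$ and $\chi(z)=1$ for
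$z\ge2/3$.

\subsection{Parameters}

Let $\omega\in\C\setminus\{0\}$. The functions $\epsilon,\mu\in L^\infty(\Omega)$ are real,
bounded below by a positive constant, and independent of $z$ in $\Oe$. On $\Gamma$ and on $Z$
the same letters denote their $z$-independent values. We set
\[
a_O(u,v):=(\mu^{-1}\curl u,\curl v)_O-\omega^2(\epsilon u,v)_O,\qquad
a_O^+(u,v):=(\mu^{-1}\curl u,\curl v)_O+|\omega|^2(\epsilon u,v)_O .
\]

\subsection{The waveguide cross section}

We split vectors as $u=(u_T,u_N)\in\C^2\times\C$ and denote the rotation by $\pi/2$ in the
plane by $R$. Then
\begin{equation}\label{eq:curl}
\curl u=\big(R(\partial_zu_T-\nabla_\Gamma u_N),\ \curl_\Gamma u_T\big).
\end{equation}
We use freely that, on our Lipschitz domains, the closure $H_0(\curl;O)$ of $C_c^\infty(O)^3$
consists of the $L^2$ fields whose extension by zero has its curl in $L^2$. The same holds in
two dimensions and for $H^1_0$. The energy trace space is
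\[
\cH:=H_0^{-1/2}(\curl_\Gamma;\Gamma)
=\{g\in H^{-1/2}(\R^2)^2:\ \supp g\subset\overline\Gamma,\ \curl_\Gamma g\in H^{-1/2}(\R^2)\}.
\]
For $O\in\{\Oi,D,\Oe\}$ let $Y(O)$ be the space of fields in $H(\curl;O)$ whose tangential
trace vanishes on $\partial O\setminus\overline{\Gamma_T}$. Extension by zero embeds $Y(D)$ in
$Y(\Oe)$. By Lemma~\ref{lem:trace} the trace $\gamma u:=u_T|_{\Gamma_T}$ maps $Y(O)$ boundedly
onto $\cH$, with kernel $H_0(\curl;O)$. The subscript ``loc'' means that square integrability is
required only on bounded subsets.

Let $Ju:=(-u_T,u_N)$ and define the reflection $(Su)(\hat x,z):=Ju(\hat x,-z)$. By
\eqref{eq:curl} we have $\curl Su=-S\curl u$. Hence, for $u,v\in H_{0,\mathrm{loc}}(\curl;Z)$,
one of which has bounded support,
\begin{equation}\label{eq:S}
a_Z(Su,v)=a_Z(u,Sv),\qquad \gamma\big((u+Su)|_\Oe\big)=0 .
\end{equation}
The second identity is clear for smooth $u$ and follows in general by density.

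\subsection{Maxwell problems}

The term \emph{outgoing} is explained in Definition~\ref{def:rc}, and the Calder\'on operator
$\Cal$ is defined in Corollary~\ref{cor:cal}.

\begin{problem}[exterior]\label{p:ext}
Given $g\in\cH$, find an outgoing $E\in Y_{\mathrm{loc}}(\Oe)$ with $\gamma E=g$ and
$a_\Oe(E,v)=0$ for all $v\in H_0(\curl;\Oe)$ with bounded support.
\end{problem}

\begin{problem}[global]\label{p:glob}
Given $f\in L^2(\Oi)^3$, find $E\in H_{0,\mathrm{loc}}(\curl;\Omega)$, outgoing in $\Oe$, with
$a_\Omega(E,v)=(f,v)_\Oi$ for all $v\in H_0(\curl;\Omega)$ with bounded support.
\end{problem}

\begin{problem}[interior]\label{p:int}
Given $f\in L^2(\Oi)^3$, find $u\in Y(\Oi)$ with
\[
a_{\mathrm{int}}(u,v):=a_\Oi(u,v)+\langle\Cal\gamma u,\gamma v\rangle=(f,v)_\Oi
\qquad\text{for all }v\in Y(\Oi).
\]
\end{problem}

\subsection{A change of sign}

Put $\sigma:=\omega^2+|\omega|^2$. To a projection $P$ we associate the operator
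\begin{equation}\label{eq:T}
T:=P-\frac{\omega}{\bar\omega}(I-P).
\end{equation}
It is invertible, being the identity on the range of $P$ and a non-zero scalar on its kernel.

\begin{lemma}\label{lem:sign}
Let $d$ be a differential operator, and let $P$ be a projection with $dP=d$ in a space $Y$ of
fields satisfying $v,dv\in L^2$. For $v\in Y$ and every $u$ with $u,du\in L^2$,
\begin{equation}\label{eq:sign}
(\mu^{-1}du,dTv)-\omega^2(\epsilon u,Tv)
=(\mu^{-1}du,dv)+|\omega|^2(\epsilon u,v)-\sigma(\epsilon u,Pv).
\end{equation}
\end{lemma}

\begin{proof}
Insert $dTv=dv$ and $Tv=-\frac{\omega}{\bar\omega}v+(1+\frac{\omega}{\bar\omega})Pv$.
\end{proof}

Thus $T$ turns the Maxwell form into a scalar product, up to a term which is small or compact
whenever $P$ is small or compact as a map into $L^2$.

\section{The modal eigenvalue problem}\label{sec:modal}

Let $X:=H_0(\curl_\Gamma;\Gamma)\times H_0^1(\Gamma)$. For $\beta\in\C$ let $\curl_\beta$ and
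$\nabla_\beta$ arise from $\curl$ and $\nabla$ by replacing $\partial_z$ with $i\beta$. Define
$A(\beta)\colon X\to X^*$ by
\[
\langle A(\beta)e,e'\rangle:=(\mu^{-1}\curl_\beta e,\curl_{\bar\beta}e')_\Gamma
-\omega^2(\epsilon e,e')_\Gamma .
\]
This is a quadratic polynomial in $\beta$, and the Maxwell operator on $Z$ is
$A(-i\partial_z)$. We call $b$ a \emph{wavenumber} if $\ker A(b)\ne\{0\}$. It is
\emph{semi-simple} if
\begin{equation}\label{eq:chain}
A(b)e_0=0,\quad A(b)e_1+A'(b)e_0=0\qquad\Longrightarrow\qquad e_0=0,
\end{equation}
that is, if no solution on $Z$ has the form $(e_1+ize_0)e^{ibz}$ with $e_0\neq0$. The
reflection $S$ shows that $J\ker A(b)=\ker A(-b)$.

For $\xi\in\R$ we equip $X$ with the norm
$\|e\|_\xi^2:=\|\mu^{-1/2}\curl_\xi e\|_{L^2}^2+|\omega|^2\|\epsilon^{1/2}e\|_{L^2}^2$, and
$X^*$ with the dual norm $\|\cdot\|_{\xi,*}$. These norms are equivalent to each other, with
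constants growing at most linearly in $|\xi|$. Let
$k:=|\omega|\,\|\sqrt{\epsilon\mu}\|_{L^\infty(\Gamma)}$.

\begin{lemma}\label{lem:pencil}
For real $|\xi|\ge2k$ the operator $A(\xi)$ is invertible and
$\|A(\xi)^{-1}f\|_\xi\le10\|f\|_{\xi,*}$. Moreover, $A(\cdot)^{-1}$ is meromorphic near $\R$.
Its real poles are the real wavenumbers, they are finite in number, and the semi-simple ones
are simple poles.
\end{lemma}

\begin{proof}
Let $\xi\in\R$. We apply Lemma~\ref{lem:sign} with $d=\curl_\xi$ and $Pe=e-\nabla_\xi p$, for
two choices of $p=p(e)\in H_0^1(\Gamma)$. Both choices give a projection in $X$.

\emph{Step 1: large $\xi$.} Take $p=e_N/(i\xi)$. Then
$Pe=(i\xi)^{-1}(i\xi e_T-\nabla_\Gamma e_N,0)$, so $|Pe|\le|\curl_\xi e|/|\xi|$ pointwise.
For $|\xi|\ge2k$ this gives
\[
|\omega|\,\|\epsilon^{1/2}Pe\|_{L^2}\le\tfrac12\|\mu^{-1/2}\curl_\xi e\|_{L^2}.
\]
Therefore $|\sigma(\epsilon e,Pe)_\Gamma|\le\frac12\|e\|_\xi^2$ and
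$\|Te\|_\xi\le\|e\|_\xi+2\|Pe\|_\xi\le5\|e\|_\xi$. By \eqref{eq:sign},
$\operatorname{Re}\langle A(\xi)e,Te\rangle\ge\frac12\|e\|^2_\xi$, and the Lax--Milgram lemma
gives the first claim.

\emph{Step 2: arbitrary $\xi$.} Take $p$ with $\dv_\Gamma(e_T-\nabla_\Gamma p)=0$. The
transversal part of $Pe$ is divergence free and lies in $H_0(\curl_\Gamma;\Gamma)$, and the
longitudinal part lies in $H_0^1(\Gamma)$. So $P\colon X\to L^2$ is compact by \textup{(Q1)} and
Rellich's theorem. By \eqref{eq:sign}, $A(\xi)$ is Fredholm of index zero.

\emph{Step 3: poles.} The Fredholm property persists on a connected neighborhood of $\R$. By
Step~1 and \textup{(Q3)}, the inverse is meromorphic there and has finitely many real poles.
Suppose that $A(\beta)^{-1}=(\beta-b)^{-m}(K_0+(\beta-b)K_1+\dots)$ with $K_0\ne0$ and $m\ge2$.
Multiplication by $A(\beta)$ yields $A(b)K_0=0$ and $A(b)K_1+A'(b)K_0=0$, which violates
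\eqref{eq:chain}.
\end{proof}

From now on we make the following assumption.

\begin{assumption}\label{ass}
All real wavenumbers are semi-simple, and their set is a disjoint union $B\cup(-B)$. The
elements of $B$ are called outgoing.
\end{assumption}

\begin{definition}[Radiation condition]\label{def:rc}
A field $E\in Y_{\mathrm{loc}}(\Oe)$ is outgoing if
$E=E^0+\sum_{b\in B}\chi(z)e^{ibz}r_b$ with $E^0\in Y(\Oe)$ and $r_b\in\ker A(b)$.
\end{definition}

\begin{remark}
Assumption~\ref{ass} follows from \cite[Assumption~3.9]{Halla}. There each real wavenumber $b$
is semi-simple for the first order system in $(E,H)$. This implies \eqref{eq:chain}, as one
sees by setting $H=(i\omega\mu)^{-1}\curl E$. Furthermore, $\omega\,d\beta/d\omega$ is assumed
to have one strict sign on all branches through $b$, and $b$ is outgoing if that sign is
positive. The branches through $-b$ are the negatives of those through $b$. Hence $b\ne0$, and
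exactly one of $\pm b$ is outgoing. For $\omega\notin\R$ the assumption holds with
$B=\emptyset$, because
$\operatorname{Im}(\bar\omega\langle A(\xi)e,e\rangle)=-\operatorname{Im}(\omega)\|e\|_\xi^2$.
\end{remark}

\section{The Calder\'on operator}\label{sec:cal}

\subsection{The infinite waveguide}

For $b\in B$ let $\chi_b(z):=\chi(z)$ and $\chi_{-b}(z):=\chi(-z)$. A field on $Z$ is
\emph{outgoing at both ends} if
\begin{equation}\label{eq:ansatz}
u=u^0+\sum_{b\in B\cup(-B)}\chi_b(z)e^{ibz}r_b,\qquad
u^0\in H_0(\curl;Z),\quad r_b\in\ker A(b).
\end{equation}
This class is invariant under $S$.

\begin{proposition}\label{prop:Z}
Let $F(v)=(f_0,v)_Z+(f_1,\curl v)_Z$, where $f_0,f_1\in L^2(Z)^3$ have bounded support. Exactly
one field $u$ of the form \eqref{eq:ansatz} satisfies $a_Z(u,v)=F(v)$ for all
$v\in C_c^\infty(Z)^3$.
\end{proposition}

\begin{proof}
Write $\hat v(\xi)=\int_\R e^{-i\xi z}v(\cdot,z)\,dz$. Plancherel's theorem, applied to the
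extensions by zero, identifies $H_0(\curl;Z)$ with the space of $X$-valued functions satisfying
\begin{equation}\label{eq:plan}
\int_\R\|\hat v(\xi)\|_\xi^2\,d\xi<\infty .
\end{equation}
The transform of $F$ is given by
$\langle\hat F(\beta),e\rangle=(\hat f_0(\beta),e)_\Gamma+(\hat f_1(\beta),\curl_{\bar\beta}e)_\Gamma$.
It is entire in $\beta$, and $\int_\R\|\hat F(\xi)\|^2_{\xi,*}\,d\xi<\infty$. Since
$A(b)r_b=0$, the function
\[
A(-i\partial_z)\big(\chi_be^{ibz}r_b\big)
=e^{ibz}\big(-i\chi_b'A'(b)-\tfrac12\chi_b''A''(b)\big)r_b
\]
is smooth and compactly supported in $z$. Its transform is $\kappa_b(\xi)A(\xi)r_b$, where
\[
\kappa_b(\xi):=\frac{\widehat{\chi_b'}(\xi-b)}{i(\xi-b)} .
\]
The function $\kappa_b$ decays rapidly on $\R$. Its only singularity is a simple pole at $b$,
with residue $-i\int\chi_b'=\mp i$. The equation for $u$ is therefore equivalent to
\begin{equation}\label{eq:u0}
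\widehat{u^0}(\xi)=A(\xi)^{-1}\hat F(\xi)-\sum_{b\in B\cup(-B)}\kappa_b(\xi)r_b
\qquad\text{for almost all }\xi\in\R .
\end{equation}
By Lemma~\ref{lem:pencil} the right-hand side is square integrable at infinity in the sense of
\eqref{eq:plan}. On $\R$ it is analytic, apart from at most simple poles at the points $b$. So
it satisfies \eqref{eq:plan} if and only if these poles cancel, that is, if and only if
\[
r_b=\pm i\operatorname*{Res}_{\beta=b}A(\beta)^{-1}\hat F(\beta)
\qquad\text{for }b\in\pm B .
\]
These residues belong to $\ker A(b)$, because $\hat F$ has no pole. Thus there is exactly one
admissible choice of the $r_b$, and \eqref{eq:u0} then determines $u^0$.
\end{proof}

\subsection{Analysis of the exterior problem}

\begin{theorem}\label{thm:ext}
For each $g\in\cH$, Problem~\ref{p:ext} has exactly one solution $E_g$. The components
$E^0\in Y(\Oe)$ and $r_b\in\ker A(b)$ in Definition~\ref{def:rc} are bounded linear functions
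of $g$.
\end{theorem}

\begin{proof}
\emph{Existence.} Choose $G\in Y(D)$ with $\gamma G=g$. Let $u$ be the field given by
Proposition~\ref{prop:Z} for $F(v):=-a_D(G,v)$, and put
\[
E:=G+(u+Su)|_\Oe .
\]
This field is outgoing, and $\gamma E=g$ by \eqref{eq:S}. If $v\in C_c^\infty(\Oe)^3$, then
$Sv$ vanishes on $D$, and so
\[
a_\Oe(E,v)=-F(v)+F(v)+F(Sv)=0 .
\]
By density the same holds for all test functions of Problem~\ref{p:ext}.

\emph{Uniqueness.} Let $E$ be a solution with $g=0$, extended by zero to $Z$. Then $u:=E+SE$ is
outgoing at both ends. For $v\in C_c^\infty(Z)^3$ the two identities \eqref{eq:S} give
$a_Z(u,v)=a_\Oe(E,v+Sv)=0$. Hence $u=0$ by Proposition~\ref{prop:Z}, and $E=u|_\Oe=0$.

\emph{Boundedness.} A non-zero sum of modes with real wavenumbers is not square integrable, so
$E_g$ determines $(E^0,(r_b))$. The conditions of Problem~\ref{p:ext} are preserved under
limits of $g$, $E^0$ and the $r_b$. The closed graph theorem completes the proof.
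\end{proof}

\begin{corollary}\label{cor:cal}
The formula
\begin{equation}\label{eq:cal}
\langle\Cal g,\gamma V\rangle:=a_\Oe(E_g,V),\qquad V\in Y(\Oe)\text{ with bounded support},
\end{equation}
defines a bounded operator $\Cal\colon\cH\to\cH^*$. Problems~\ref{p:glob} and~\ref{p:int} are
equivalent.
\end{corollary}

\begin{proof}
The right-hand side of \eqref{eq:cal} vanishes if $\gamma V=0$. Boundedness follows from
Theorem~\ref{thm:ext} and a bounded right inverse of $\gamma\colon Y(D)\to\cH$.

By \eqref{eq:jump}, the fields in $H_{0,\mathrm{loc}}(\curl;\Omega)$ are the pairs in
$Y(\Oi)\times Y_{\mathrm{loc}}(\Oe)$ with equal traces. Let $E$ solve Problem~\ref{p:glob} and
put $u:=E|_\Oi$. Then $E|_\Oe=E_{\gamma u}$ by uniqueness. Each $v\in Y(\Oi)$ extends to a
global test function by means of $Y(D)$, so \eqref{eq:cal} shows that $u$ solves
Problem~\ref{p:int}. Conversely, if $u$ solves Problem~\ref{p:int}, then \eqref{eq:cal} shows
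that the pair $(u,E_{\gamma u})$ solves Problem~\ref{p:glob}.
\end{proof}

By Green's formula, \eqref{eq:cal} says that $\Cal g=-n\times\mu^{-1}\curl E_g$ on $\Gamma_T$,
where $n$ is the outer normal of $\Oe$. So $\Cal$ is the Calder\'on operator of \cite{Halla}.

\begin{remark}\label{rem:target}
Testing with $H^{1/2}_{00}(\Gamma)^2$ and $\nabla_\Gamma H_{00}^{1/2}(\Gamma)$, which embed
continuously in $\cH$, shows that $\Cal$ is bounded into $H^{-1/2}(\dv_\Gamma;\Gamma)$. In
\cite{Halla} the target space is written $H_0^{-1/2}(\dv_\Gamma;\Gamma)$ and is used as the dual
of $\cH$. It must be read as that dual, and not as the space with vanishing normal trace which
has the same name in \cite[App.~A]{Halla}. Indeed, take $\Gamma=(0,\pi)^2$, $\epsilon=\mu=1$,
$\omega=i$ and $g=(0,\sin x_1)$. Then $E_g=(g,0)e^{-\sqrt2z}$, and $\Cal g=\sqrt2\,g$ has a
non-zero normal component on the side $x_2=0$.
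\end{remark}

\begin{remark}
The radiation condition in \cite{Halla} constrains only the transversal components. Our
solution satisfies it, and is unique in that larger class too. To see this, convolve $E+SE$ in
the uniqueness proof with a mollifier in $z$, and let $U$ be the result minus its modal terms.
For large $|z|$, the fields $U_T$, $\partial_zU_T$ and $\curl_\Gamma U_T$ are square
integrable, and
\[
-\dv_\Gamma\mu^{-1}\nabla_\Gamma U_N-\omega^2\epsilon U_N=-\dv_\Gamma\mu^{-1}\partial_zU_T .
\]
The operator on the left is a block of the invertible, block diagonal operator $A(0)$. So $U_N$
and $\nabla_\Gamma U_N$ are square integrable as well. The mollified field therefore has the
form \eqref{eq:ansatz}, and it vanishes for every mollifier.
\end{remark}

\subsection{Analysis of the Calder\'on operator}

Lemmas~\ref{lem:splitG} and~\ref{lem:splitO} provide bounded projections $P_\Gamma$ in $\cH$
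and $P_O$ in $Y(O)$, for $O\in\{D,\Oi\}$, such that
\begin{equation}\label{eq:P}
\curl P_O=\curl,\qquad \gamma P_O=P_\Gamma\gamma,\qquad
P_O\colon Y(O)\to L^2(O)^3\ \text{ is compact}.
\end{equation}
Let $T_\Gamma$ and $T_O$ be the associated isomorphisms \eqref{eq:T}, so that
$\gamma T_O=T_\Gamma\gamma$. In particular, $T_\Gamma$ and $T_\Oi$ map
$v+\omega^{-1}\nabla w$ to $v-\bar\omega^{-1}\nabla w$ and are the operators used in
\cite{Halla}.

\begin{theorem}\label{thm:dec}
We have $\Cal=\Cal_{\mathrm{sa}}+\Cal_{\mathrm{co}}$ with bounded operators $\cH\to\cH^*$, where
$\Cal_{\mathrm{co}}$ is compact, the form
$s(g,h):=\langle\Cal_{\mathrm{sa}}g,T_\Gamma h\rangle$ is Hermitian, and
$s(g,g)\ge c\|g\|_\cH^2$ for some $c>0$.
\end{theorem}

\begin{proof}
Let $\eta:=1-\chi$. For $h\in\cH$ the field $\eta E_h\in Y(D)$ has trace $h$, so $T_D(\eta E_h)$
has trace $T_\Gamma h$. By \eqref{eq:cal} and \eqref{eq:sign},
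\[
\langle\Cal g,T_\Gamma h\rangle
=a^+_D(E_g,\eta E_h)-\sigma(\epsilon E_g,P_D(\eta E_h))_D=s(g,h)+q(g,h),
\]
where, with $e_z:=(0,0,1)$,
\begin{align*}
s(g,h)&:=(\eta\mu^{-1}\curl E_g,\curl E_h)_D+|\omega|^2(\eta\epsilon E_g,E_h)_D,\\
q(g,h)&:=(\mu^{-1}\curl E_g,e_z\times\eta'E_h)_D-\sigma(\epsilon E_g,P_D(\eta E_h))_D .
\end{align*}
As $T_\Gamma$ is an isomorphism, the bounded forms $s$ and $q$ define $\Cal_{\mathrm{sa}}$ and
$\Cal_{\mathrm{co}}$.

The form $s$ is Hermitian. Moreover, $s(g,g)$ controls the squared $H(\curl)$-norm of $E_g$ on
$\Gamma\times(0,1/3)$, and hence $\|g\|^2_\cH$ by the trace theorem.

Testing Problem~\ref{p:ext} with gradients gives $\dv\epsilon E_h=0$. Thus
$\eta'E_h\in H_0(\curl;D)$ satisfies $\dv(\epsilon\eta'E_h)=\epsilon\eta''(E_h)_N$, and
$h\mapsto\eta'E_h$ is compact into $L^2(D)^3$ by \textup{(Q1)}. The map $h\mapsto P_D(\eta E_h)$
is compact into $L^2(D)^3$ by \eqref{eq:P}. So $\Cal_{\mathrm{co}}$ is compact.
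\end{proof}

\section{Stability analysis of the interior problem}\label{sec:int}

Let $A_{\mathrm{int}}$ be the operator in $Y(\Oi)$ which represents $a_{\mathrm{int}}$.

\begin{theorem}\label{thm:int}
The operator $T_\Oi^*A_{\mathrm{int}}$ is the sum of a coercive and a compact operator. Hence
$A_{\mathrm{int}}$ is weakly $T_\Oi$-coercive, and Fredholm of index zero.
\end{theorem}

\begin{proof}
By \eqref{eq:sign} and Theorem~\ref{thm:dec},
\[
a_{\mathrm{int}}(u,T_\Oi v)
=\big[a^+_\Oi(u,v)+s(\gamma u,\gamma v)\big]
+\big[\langle\Cal_{\mathrm{co}}\gamma u,T_\Gamma\gamma v\rangle
-\sigma(\epsilon u,P_\Oi v)_\Oi\big].
\]
The first bracket is an equivalent scalar product on $Y(\Oi)$. The second is compact by
Theorem~\ref{thm:dec} and \eqref{eq:P}. Finally, $T_\Oi$ is an isomorphism.
\end{proof}

\appendix

\section{Tangential trace spaces}\label{app:trace}

Let $O\in\{D,\Oi\}$. In what follows the upper sign refers to $D$ and the lower sign to $\Oi$.
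A tilde denotes extension by zero. The tangential trace of $u\in H(\curl;O)$ is encoded in the
distribution $j(u):=\curl\tilde u-\widetilde{\curl u}$, and $u\in Y(O)$ means that
$\supp j(u)\subset\overline{\Gamma_T}$. The case $O=\Oe$ reduces to $O=D$ by multiplication
with $1-\chi$.

\begin{lemma}\label{lem:trace}
There is a bounded surjection $\gamma\colon Y(O)\to\cH$ with
\begin{equation}\label{eq:jump}
j(u)=\pm(R\gamma u,0)\otimes\delta(z).
\end{equation}
In particular, its kernel is $H_0(\curl;O)$ and it has a bounded right inverse.
\end{lemma}

\begin{proof}
By \textup{(Q4)}, $j(u)=h\otimes\delta$ with $h\in H^{-1/2}(\R^2)^3$ supported in
$\overline\Gamma$. Its divergence
$\dv_\Gamma h_T\otimes\delta+h_N\otimes\delta'=-\dv\widetilde{\curl u}$ belongs to
$H^{-1}(\R^3)$. Applying \textup{(Q4)} again, we get $h_N=0$ and
$\dv_\Gamma h_T\in H^{-1/2}(\R^2)$. All these norms are bounded by that of $u$. Since
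$\dv_\Gamma R=-\curl_\Gamma$, formula \eqref{eq:jump} defines a bounded map into $\cH$.

For surjectivity we use Tartar's duality argument \cite{Tartar,BCS}. Given $g\in\cH$, let
$\ell(\phi):=\pm\langle Rg,\phi_T|_{\Gamma_T}\rangle$ for $\phi\in H^1(O)^3$. Split
$\phi=\phi_1+\nabla\psi$ as in \textup{(Q5)}. Then $\psi\in H^2(O)$ and
$\ell(\nabla\psi)=\pm\langle\curl_\Gamma g,\psi|_{\Gamma_T}\rangle$. Hence
$|\ell(\phi)|\le C\|g\|_\cH\|\phi\|_{H(\curl;O)}$. By the Riesz theorem there is
$W\in H(\curl;O)$ with $(\curl W,\curl\phi)_O+(W,\phi)_O=\ell(\phi)$ for all such $\phi$. The
field $u:=\curl W$ satisfies $\curl u=-W$ and $j(u)=\ell$. So $u\in Y(O)$ and $\gamma u=g$.
\end{proof}

Let $\cV:=\{v\in\cH\cap L^2(\Gamma)^2:\dv_\Gamma\mu^{-1}v=0\text{ in }\Gamma\}$ and
$H^{1/2}_{00}(\Gamma):=\{w\in H^{1/2}(\R^2):\supp w\subset\overline\Gamma\}$.

\begin{lemma}\label{lem:splitG}
Each $g\in\cH$ has a unique decomposition $g=v+\nabla_\Gamma w$ with $v\in\cV$ and
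$w\in H^{1/2}_{00}(\Gamma)$, and $\|v\|_{L^2}+\|w\|_{H^{1/2}}\le C\|g\|_\cH$. In particular,
$P_\Gamma g:=v$ is a bounded projection in $\cH$.
\end{lemma}

\begin{proof}
Let $U\in C_c^\infty(Z)^3$. For each $z$ write $U_T(z)=V(z)+\nabla_\Gamma p(z)$ with
$p(z)\in H_0^1(\Gamma)$ and $\dv_\Gamma\mu^{-1}V(z)=0$. This decomposition is orthogonal for
$(\mu^{-1}\cdot,\cdot)_\Gamma$, and so is
\[
\partial_zU_T-\nabla_\Gamma U_N=\partial_zV+\nabla_\Gamma(\partial_zp-U_N).
\]
By \eqref{eq:curl}, the $L^2(Z)$-norms of $V$, $\nabla_\Gamma p$, $\partial_zV$ and
$\nabla_\Gamma(\partial_zp-U_N)$ are thus bounded by $C\|U\|_{H(\curl;Z)}$. Poincar\'e's
inequality on $\Gamma$ gives the same bound for $p$ and $\partial_zp$. So we control $V$ in
$H^1(\R;L^2(\Gamma)^2)$ and $p$ in $H_0^1(Z)$, whence
\[
\|V(0)\|_{L^2}+\|p(0)\|_{H^{1/2}}\le C\|U\|_{H(\curl;Z)} .
\]
By density, the decomposition of the trace at $z=0$ and this estimate extend to all
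$U\in H_0(\curl;Z)$. Given $g$, take $U:=\tilde G-S\tilde G$, where $G\in Y(D)$ is a bounded
lifting of $g$. The jumps \eqref{eq:jump} of the two terms cancel, so $U\in H_0(\curl;Z)$, and
its trace is $g$.

For uniqueness, suppose that $\nabla_\Gamma w\in\cV$. Then $w\in H^1(\R^2)$ is supported in
$\overline\Gamma$, so $w\in H_0^1(\Gamma)$. Now $\dv_\Gamma\mu^{-1}\nabla_\Gamma w=0$ forces
$w=0$.
\end{proof}

\begin{lemma}\label{lem:splitO}
There is a bounded projection $P_O$ in $Y(O)$ which satisfies \eqref{eq:P}. Its range is
$\{u\in Y(O):\dv u=0,\ \gamma u\in\cV\}$, and its kernel consists of the gradients of the
$H^1(O)$-functions that vanish on $\partial O\setminus\overline{\Gamma_T}$.
\end{lemma}

\begin{proof}
Let $u\in Y(O)$ and $\gamma u=v+\nabla_\Gamma w$ as in Lemma~\ref{lem:splitG}. Let
$p\in H^1(O)$ solve $\Delta p=\dv u$, with $p=w$ on $\Gamma_T$ and $p=0$ on the rest of
$\partial O$. These boundary data lie in $H^{1/2}(\partial O)$ by \textup{(Q4)}. Taking the curl
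of $\nabla\tilde p=\widetilde{\nabla p}\pm(we_z)\otimes\delta$ shows that $\nabla p\in Y(O)$ and
$\gamma\nabla p=\nabla_\Gamma w$. Hence $P_Ou:=u-\nabla p$ is divergence free and has trace $v$.
Uniqueness for the Dirichlet problem shows that $P_O$ is a projection with the stated range and
kernel. The tangential trace of $P_Ou$ is bounded in $L^2(\partial O)$ by
Lemma~\ref{lem:splitG}, so the compactness follows from \textup{(Q2)}.
\end{proof}

\section{Quoted results}\label{app:quoted}

Here $O$ is a bounded Lipschitz domain, in $\R^3$ unless stated otherwise.

\begin{itemize}
\item[(Q1)] Let $O\subset\R^2$ or $O\subset\R^3$, and let $\epsilon$ be measurable, bounded and
uniformly positive. Then $\{u\in H_0(\curl;O):\dv\epsilon u\in L^2(O)\}$, with its graph norm,
embeds compactly in $L^2$ \cite{Weber,Picard}.

\item[(Q2)] The space of $u\in L^2(O)^3$ with $\curl u$ and $\dv u$ in $L^2(O)$ and
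$n\times u\in L^2(\partial O)^3$ embeds continuously in $H^{1/2}(O)^3$, and hence compactly in
$L^2(O)^3$ \cite{Costabel}, \cite[Thm.~3.47]{Monk}.

\item[(Q3)] If a holomorphic family of Fredholm operators on a connected open subset of $\C$ is
invertible at one point, then its inverse is meromorphic \cite[Sec.~XI.8]{GGK}.

\item[(Q4)] The elements of $H^{-1}(\R^3)$ supported in $\{z=0\}$ are exactly the distributions
$h\otimes\delta(z)$ with $h\in H^{-1/2}(\R^2)$, with equivalent norms. Those $h$ which are
supported in $\overline\Gamma$ form the dual of $H^{1/2}(\Gamma)$. For $O\in\{D,\Oi\}$,
extension by zero identifies $H^{1/2}_{00}(\Gamma)$ with the functions in $H^{1/2}(\partial O)$
that vanish outside $\Gamma_T$. See \cite[Ch.~3]{McLean}.

\item[(Q5)] Each $\phi\in H(\curl;O)$ can be written as $\phi_1+\nabla\psi$ with
$\|\phi_1\|_{H^1(O)}+\|\psi\|_{H^1(O)}\le C\|\phi\|_{H(\curl;O)}$ \cite{CM}.
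\end{itemize}

\end{document}
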